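# SCHEDULING A MANY-SERVER NETWORK WITH GENERAL SERVICE TIMES: A SZEGŐ FORMUL​A FOR THE OPTIMAL COST

Claude

*Autonomous unpublished manuscript*

We study nonpreemptive scheduling and routing in an open network with several classes of impatient customers and several server pools. Service times are general, and the skill graph, feedback routing, load and linear costs are arbitrary. When arrival rates and pool sizes are proportional to $n$, the least long-run average cost is $nv+G^n$, where $v$ is the value of a linear program. We bound $G^n$ from above and below by expressions that differ only in logarithmic factors. Both come from a least-squares problem in the Hardy space $H^2$, which a Szegő integral evaluates for almost all arrival rates, staffing levels and costs. The lower bound covers all nonanticipating policies. The upper bound is attained by a policy that filters the observed noise linearly.

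The square-root scale of the Halfin–Whitt regime appears when a certain transfer matrix is not outer. In other cases the order of $G^n$ can depend on the likelihood of very short services. In a network with two classes and two pools, for an open set of parameters, it is $n^{\gamma/(2\gamma+1)}$ for gamma service times of shape $\gamma$, $\sqrt n\,e^{-(\sigma/2+o(1))\sqrt{\log n}}$ for lognormal service times, and $\sqrt n$ for service times bounded away from zero, up to logarithmic factors.

**Contents.** 1. Introduction. 2. The controlled network and its linear approximation. 3. The Hardy space problem. 4. Optimality up to logarithmic factors. 5. Further research. Appendix.

## 1. Introduction

Customers of several classes arrive at a network of large server pools. A controller chooses when and where each customer is served. Waiting customers may abandon, and served customers may return in another class. Costs are charged for waiting, for idleness and for each assignment. A linear program gives the cost that could be achieved if nothing were random. We ask how much more an optimal controller must pay.

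### 1.1. Motivation: the QED regime and beyond

In the quality- and efficiency-driven (QED) regime of Halfin and Whitt [12], queues and idleness in a system of size $n$ are of order $\sqrt n$. Atar, Mandelbaum and Reiman [6] proved, for one pool and exponential service times, that a diffusion control problem describes optimal scheduling on this scale. Their open directions include pools with overlapping skills, long-run average costs and staffing. Moreover, service times measured in call centers are closer to lognormal than to exponential [9].

For a general network with general service times, the first question is whether $\sqrt n$ is the right scale. One might expect the service laws to affect only a constant factor. We show that they can change the order of magnitude.

### 1.2. Control problems for many-server systems

The diffusion control problem for one pool is due to Harrison and Zeevi [13] and to [6]. It was extended to tree-like networks in [4] and to average costs in [1, 2]. Atar, Mandelbaum and Shaikhet [7] found networks whose queues can be kept empty over finite horizons. Ata and Kaşıkaralar [3] compute policies in high dimension. All these works assume exponential service. For general service there are diffusion limits for a single class without control [15, 18], and fluid limits for several classes [17]. The $c\mu/\theta$ rule of [5] is also optimal on the fluid scale.

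The distance to the fluid bound has been studied in other Markovian models. It is logarithmic in certain overloaded loss networks [24]. For restless bandits it is very small under nondegeneracy and stability conditions [10, 14], while Hong, Xie, Chen and Wang [14] prove a square-root lower bound under local instability. Our first corollary is a relative of that bound. We know of no earlier characterization of the gap for networks with general service times.

Several tools are borrowed. Kwakernaak and Sivan [16] showed that right half-plane zeros limit the accuracy of linear regulators. Spectral factorization is the classical way to design such regulators [25], and Theorem 1 belongs to that theory. Our lower bound uses a Poisson version of Talagrand's level-one inequality [21]. Our policy uses logarithmic safety stocks, as in [8], and is guided by a virtual system, as in [20].

### 1.3. Main results and scope

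The linear program singles out the *tight* nodes and the *basic* activities. Tight nodes are the queues that should be empty and the pools that should be full. Basic activities are the assignments that can be varied at no cost. Let $\Lambda(s)$ be the transfer matrix from the rates of the basic activities to the tight nodes, and put

$$\mathcal E(R)=\min\Big\{\Big\|\tfrac1{s+1}I-\Lambda K\Big\|_{H^2}:\ \|K\|_{H^2}\le R\Big\}.$$

Our main result, Theorem 2, is that

$$c\sqrt{\frac n{\log n}}\;\mathcal E\big(C\sqrt{n\log n}\big)-C\ \le\ G^n\ \le\ C\sqrt{n\log n}\;\mathcal E\Big(c\sqrt{\frac n{\log n}}\Big)+C\log n. \tag{1}$$

With the logarithms ignored, this reads $G^n\approx\sqrt n\,\mathcal E(\sqrt n)$. No tree structure, resource pooling, work conservation, critical loading or uniqueness of the fluid solution is assumed. Theorem 1 evaluates $\mathcal E$.

The consequences are collected in Section 2.6. They include a criterion for the square-root law, a logarithmic gap for a large family of skills-based routing systems, and examples with every exponent in $(0,1/2)$. We also show that optimal staffing generically leads to the square-root scale.

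The bounds (1) do not identify a leading constant. For the exponential model with one pool, the results of [1, 6] are therefore more precise.

### 1.4. Organization and notation

Section 2 presents the model, the policy and the main results. Section 3 treats the Hardy space problem, and Section 4 proves (1). Section 5 lists open questions. Auxiliary proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $e_\nu$ for unit vectors, $*$ for convolution, and $\hat f$ for the Laplace transform. The norm of $L^2$ is $\|\cdot\|$. The space $H^2$ consists of the transforms of real, matrix-valued functions in $L^2(\mathbb R_+)$, with the same norm.

Let $\mu(d\omega)=d\omega/(\pi(1+\omega^2))$. A bounded analytic function $f\not\equiv0$ on $\operatorname{Re}s>0$ satisfies $\log|f(1)|\le\int\log|f(i\omega)|\,\mu(d\omega)$. It is *outer* if equality holds.

Positive constants $c,C$ depend only on the model data and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. Throughout, $n$ is large and $w=(\log n)/n$. We fix a smooth probability density $\varphi_1$ supported in $(0,1)$, and set $\varphi(t)=w^{-1}\varphi_1(t/w)$.

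## 2. The controlled network and its linear approximation

### 2.1. The stochastic model

There are finite sets $\mathcal I$ of classes, $\mathcal J$ of pools and $\mathcal A$ of activities. The elements of $\mathcal I\cup\mathcal J$ are called *nodes*. Class $i$ has a Poisson arrival process $A_i$ of rate $n\lambda_i>0$, and each of its waiting customers abandons at rate $\theta_i>0$. Pool $j$ has $\lfloor nb_j\rfloor$ servers, where $b_j>0$.

Activity $a$ serves class $i(a)$ in pool $j(a)$. Each job started on $a$ has a *mark* $\zeta=(S,\iota)$ with independent components. The service time $S>0$ has law $F_a$. After service the customer joins class $\iota$ with probability $p_{a\iota}$, where $\iota=0$ means departure. Marks, arrival processes and abandonment clocks are independent. The network starts empty.

**Assumption 1.** Each $F_a$ has a finite fifth moment and a nonzero absolutely continuous component, and $p_{a0}>0$.

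Let $z_i(t)$ be the number of waiting class-$i$ customers and $z_j(t)$ the number of idle servers in pool $j$. Let $U_a(t)$ count the jobs started on $a$, with starting times $t_{a,l}$ and marks $\zeta_{a,l}$. Let $M_i(t)$ be the number of class-$i$ abandonments by time $t$, minus $\theta_i\int_0^tz_i$.

Put $k_i(t)=e^{-\theta_it}\mathbf 1_{\{t\ge0\}}e_i$, $k_0=0$ and $b^n=\sum_j\lfloor nb_j\rfloor e_j$. The *footprint* of a job is

$$h_a(t,\zeta)=\mathbf 1_{\{0\le t<S\}}e_{j(a)}+k_{i(a)}(t)-k_\iota(t-S).$$

Solving the balance equations gives

$$z(t)=b^n+\sum_i\int_0^tk_i(t-v)\,d(A_i-M_i)(v)-\sum_{a,l}h_a(t-t_{a,l},\zeta_{a,l}). \tag{2}$$

Let $L(t)$ be the matrix whose column $a$ is $Eh_a(t,\zeta)$. It is integrable. With $H_a(s)=(1-\hat F_a(s))/s$,

$$\hat L_a(s)=H_a(s)e_{j(a)}+\hat k_{i(a)}(s)-\hat F_a(s)\sum_ip_{ai}\hat k_i(s). \tag{3}$$

**Lemma 1.** *If a law $F$ on $(0,\infty)$ has a finite mean and a nonzero absolutely continuous component, then $|(1-\hat F(s))/s|\asymp(1+|s|)^{-1}$ on $\operatorname{Re}s\ge0$.*

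### 2.2. Scheduling control policies

A scheduling control policy (SCP) decides when to start which waiting customers on which free servers. Services are never interrupted. Servers may idle while customers wait.

**Definition 1.** An SCP is *admissible* if its decisions up to time $t$ are determined by the events observed up to $t$ and by independent randomization.

Let $\mathcal F_t$ contain the history up to $t$ and the marks of the jobs started by $t$. Simultaneous starts are put in a fixed order. Admissibility has the following consequences.

(A1) The $A_i$ are $(\mathcal F_t)$-Poisson processes and the $M_i$ are martingales. No two of these processes jump together.

(A2) The mark of a job is independent of the arrival processes, the history up to its start and the earlier marks, taken jointly.

Our lower bounds use only (A1) and (A2). They therefore hold even if the controller learns each mark when the job starts.

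**Lemma 2.** *Suppose that each pool has at most $C_1n$ servers. There is $C$, depending on $C_1$, such that under every admissible SCP*

$$\sup_tE\big(|z(t)|^2+|U(t+1)-U(t)|^2\big)\le Cn^2 .$$

### 2.3. Cost and the fluid program

For real vectors $q$ and $r$, the cost of an SCP is

$$J^n=\limsup_{T\to\infty}\frac1TE\Big[\int_0^Tq\cdot z(t)\,dt+r\cdot U(T)\Big].$$

Abandonment penalties can be included in $q$. Let $V^n$ be the infimum of $J^n$ over admissible SCPs.

Put $z^0_i=\lambda_i/\theta_i$ and $z^0_j=b_j$. The fluid program is

$$v=\min\{q\cdot z+r\cdot u:\ z+\hat L(0)u=z^0,\ z\ge0,\ u\ge0\}, \tag{4}$$

and $G^n=V^n-nv$. The feasible set is nonempty and bounded.

By strict complementarity [11], there are an optimal solution $(z^*,u^*)$ and a dual vector $\pi$ with the following property. The reduced costs $\bar q=q-\pi$ and $\bar r=r-\hat L(0)'\pi$ are nonnegative, and are positive exactly where $z^*$ and $u^*$, respectively, vanish. The tight nodes and basic activities are

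$$\mathcal T=\{\nu:z^*_\nu=0\},\qquad \mathcal B=\{a:u^*_a>0\}.$$

Take expectations in (2), average over time and use Lemma 2. This gives

$$J^n=nv+\limsup_{T\to\infty}\frac1TE\Big[\int_0^T\bar q\cdot z\,dt+\bar r\cdot U(T)\Big]+O(1), \tag{5}$$

where the last term comes from rounding the pool sizes.

### 2.4. Hardy space problem

Let $\Lambda(s)$ be the submatrix of $\hat L(s)$ with rows $\mathcal T$ and columns $\mathcal B$, and let $d=|\mathcal T|$. Define $\mathcal E(R)$ as in Section 1.3, with $\mathcal E=0$ if $d=0$. The minimum is attained, by weak compactness, and $\mathcal E$ is nonincreasing and bounded. For $\varepsilon>0$ let

$$\Phi(\varepsilon)=\inf_{K\in H^2}\Big(\Big\|\tfrac1{s+1}I-\Lambda K\Big\|^2+\varepsilon^2\|K\|^2\Big).$$

By the matrix Szegő factorization theorem [19], there is a square matrix function $O_\varepsilon$ with

$$O_\varepsilon^*O_\varepsilon=\Lambda^*\Lambda+\varepsilon^2I\quad\text{a.e. on the imaginary axis,}$$

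such that $O_\varepsilon$ and $O_\varepsilon^{-1}$ are bounded and analytic on $\operatorname{Re}s>0$.

**Theorem 1.** (i) *For $R>0$,*

$$\mathcal E(R)^2=\sup_{\varepsilon>0}\big(\Phi(\varepsilon)-\varepsilon^2R^2\big),\qquad 2\Phi(\varepsilon)=d-\big|\Lambda(1)O_\varepsilon(1)^{-1}\big|^2. \tag{6}$$

(ii) *If $|\mathcal B|=d$, then $1-e^{-\Sigma(\varepsilon)}\le2\Phi(\varepsilon)\le d\,(1-e^{-\Sigma(\varepsilon)})$, where*

$$\Sigma(\varepsilon)=\int\log\det\big(\varepsilon^2I+\Lambda(i\omega)^*\Lambda(i\omega)\big)\,\mu(d\omega)-\log|\det\Lambda(1)|^2. \tag{7}$$

*In this case $\mathcal E(R)\to0$ as $R\to\infty$ if and only if $\det\Lambda$ is outer.*

For Lebesgue-almost all $(\lambda,b,q,r)$, the program (4) has a unique, nondegenerate solution. Then $|\mathcal B|=d$, and part (ii) applies.

### 2.5. An SCP emerging from the Hardy space problem

The policy has a small parameter $c_0$ and a large parameter $C_0$, both independent of $n$. Put

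$$R_n=c_0\sqrt{n/\log n},\qquad g_n=\sqrt{n\log n}\,\mathcal E(R_n)+\log n,\qquad \eta=C_0g_n/n .$$

Note that $\eta\to0$. Let $K^0$ be the time-domain kernel of a minimizer for $\mathcal E(R_n)$, and let $K=\varphi*K^0$. Pad $K$ with zero columns for the nodes outside $\mathcal T$ and zero rows for the activities outside $\mathcal B$.

*Tickets.* The controller keeps a list for each class, containing real customers and simulated *dummies*. Arrivals and customers returning from a job join their list. Listed customers, including dummies, abandon at rate $\theta_i$.

For $a\in\mathcal B$ the controller issues *tickets* with an intensity $u_a(t)$ specified below. Each ticket removes a customer from list $i(a)$, if that list is not empty.

- If the removed customer is real and pool $j(a)$ has a free server, the customer starts service.
- In every other case the controller simulates a dummy job with a mark of the same law. This job uses no server, and its output, if any, is a dummy.
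- A real customer who is removed but not served is set aside until it abandons.

*Intensities.* Let $y(t)$ be the right side of (2), with tickets in place of starts and with $M_i$ the compensated abandonments from list $i$. Define

$$y^0(t)=b^n+n\sum_i\lambda_i\int_0^tk_i,\qquad \xi=y-y^0+L*u,\qquad \tilde u=(K+\dot K)*\xi, \tag{8}$$

where $\dot K$ is the derivative of $K$. Let $u_a(t)$ be the point of $[0,2nu_a^*]$ nearest to $n(1-\eta)u^*_a+\tilde u_a(t)$.

The value $y(t)$ is known at time $t$. Between events, (8) is a Volterra equation with a Lipschitz nonlinearity, so it has a unique solution. Tickets can be generated by thinning Poisson processes of rates $2nu_a^*$. This defines an admissible SCP.

**Theorem 2.** *Under Assumption 1, the bounds (1) hold for all large $n$. For suitable $c_0$ and $C_0$, the SCP above satisfies $J^n-nv\le Cg_n$.*

### 2.6. Networks of interest

*The square-root law.*

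**Corollary 1.** *Suppose that $\Lambda(s)$ has rank less than $d$ for some $s$ with $\operatorname{Re}s>0$, or that $|\mathcal B|=d$ and $\det\Lambda$ is not outer. Then*

$$c\sqrt{n/\log n}\le G^n\le C\sqrt{n\log n}. \tag{9}$$

The rank condition holds whenever $d>|\mathcal B|$. An example is the critically loaded single pool of [6], with positive holding costs and general service times.

*Power laws.* When $|\mathcal B|=d$, let $\kappa(\omega)$ be the least singular value of $\Lambda(i\omega)$.

**Corollary 2.** *Suppose that $|\mathcal B|=d$, that $\det\Lambda$ is outer, and that $\kappa(\omega)\asymp(1+|\omega|)^{-1-\gamma}$ for some $\gamma>0$. Then*

$$c\,n^{\gamma/(2\gamma+1)}/\log n\le G^n\le C\,n^{\gamma/(2\gamma+1)}\log n. \tag{10}$$

*Skills-based routing.* Suppose there is no feedback, that is, $p_{a0}=1$ for all $a$. The *basic graph* has the nodes as vertices and an edge between $i(a)$ and $j(a)$ for each $a\in\mathcal B$.

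**Corollary 3.** *If every component of the basic graph contains a node that is not tight, then $G^n\le C\log n$. If some component is a tree all of whose nodes are tight, then (9) holds.*

The remaining components have only tight nodes and contain a cycle. There the service laws matter. The next bound, which has no logarithmic loss, shows the role of short services.

**Proposition 1.** *Suppose that there is no feedback and that some component of the basic graph has only tight nodes. There are $c,C$ such that $G^n\ge c\sqrt{n\tau}-C$ whenever $1/n\le\tau\le1$ and $\sqrt{n\tau}\,\max_aF_a(\tau)\le c$.*

*The X model.* Take two classes and two pools, without feedback, with $\lambda_i=1$, $\theta_i=\theta$ and $b_j=b$. Serving class $i$ in pool $i$ has law $F$, mean $m$ and cost $1$. Serving it in the other pool has law $\tilde F$, mean $\tilde m$ and cost $0$. Idleness is free. Assume that

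$$m<b<\tilde m,\qquad q_i/\theta>\tilde m/(\tilde m-m)\quad(i\in\mathcal I).$$

Thus slow service is cheaper, but there is not enough capacity to use it for everyone.

**Corollary 4.** *In* (i)–(iii) *let $\tilde F=F*F'$, where $F'$ has a density and a finite fifth moment.*

(i) *If $F$ is a gamma law of shape $\gamma$, then (10) holds.*

(ii) *If $F$ is lognormal and $\log S$ has variance $\sigma^2$, then $G^n=\sqrt n\,\exp\big(-(\sigma/2+o(1))\sqrt{\log n}\big)$.*

(iii) *If $F$ is supported in $[t_0,\infty)$ for some $t_0>0$, then (9) holds.*

(iv) *If instead $\tilde F(t)>F(t)$ for all small $t>0$, then (9) holds.*

*These conclusions persist under small changes of $(\lambda,b,q,r)$.*

By Proposition 1, the logarithm can be dropped from the lower bounds in (i) and (iii).

*Staffing.* Return to a general network, with $q_j=0$ for all pools. Suppose the pool sizes are chosen in advance, and each server in pool $j$ has a positive wage per unit time. In the fluid staffing program, $b$ is a variable in (4) and the wages are added to the objective.

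**Corollary 5.** *Suppose the fluid staffing program has a unique solution, with all $b_j>0$, and value $v'$. Then the least total cost over pool sizes and SCPs, minus $nv'$, obeys the bounds in (9).*

## 3. The Hardy space problem

### 3.1. Proof of Theorem 1

The first identity in (6) is Lagrange duality for a convex program with the strictly feasible point $K=0$.

For the second, we may allow complex kernels, since taking real parts increases neither norm. Write $K=\tilde K/(s+1)$. Then $\tilde K$ ranges over the Hardy space of $\mu$, which is the harmonic measure at $s=1$. By Plancherel's theorem and the mean value property, twice the objective equals

$$\int\big(|I-\Lambda\tilde K|^2+\varepsilon^2|\tilde K|^2\big)d\mu=d-2\operatorname{Re}\operatorname{tr}\big(\Lambda(1)\tilde K(1)\big)+\int|O_\varepsilon\tilde K|^2d\mu .$$

Put $Y=O_\varepsilon\tilde K$ and $D=\Lambda(1)O_\varepsilon(1)^{-1}$. The function $Y$ ranges over the same Hardy space, and $\int|Y|^2d\mu\ge|Y(1)|^2$, with equality for constants. The minimum is thus attained at $Y\equiv D^*$ and equals $d-|D|^2$. This proves (i).

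The function $\Lambda O_\varepsilon^{-1}$ is bounded and analytic, and is a contraction on the imaginary axis. So $D$ is a contraction. In case (ii), let $x_1,\dots,x_d\in[0,1]$ be its squared singular values. Then $2\Phi(\varepsilon)=\sum(1-x_l)$. Since $\det O_\varepsilon$ is outer, $\prod x_l=e^{-\Sigma(\varepsilon)}$. The stated bounds follow from

$$1-\prod x_l\le\sum(1-x_l)\le d\Big(1-\prod x_l\Big).$$

Finally, $\mathcal E(\infty)^2=\Phi(0+)$. By monotone convergence, $\Sigma(0+)=0$ exactly when $\det\Lambda$ is outer. $\square$

### 3.2. Evaluation

We now deduce Corollaries 1–4 from Theorem 2.

**Proof of Corollary 1.** It suffices to show that $\mathcal E(\infty)>0$. In the second case this is Theorem 1(ii). In the first, take a unit vector $x$ with $x^*\Lambda(s)=0$. At this point $s$,

$$x^*\Big(\tfrac1{s+1}I-\Lambda K\Big)=\frac{x^*}{s+1}$$

for every $K$. Evaluation at $s$ is a bounded functional on $H^2$, so $\mathcal E$ is bounded away from zero. $\square$

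**Proof of Corollary 2.** When $\det\Lambda$ is outer, (7) equals $\int\log\det(I+\varepsilon^2(\Lambda^*\Lambda)^{-1})\,d\mu$. Hence, for small $\varepsilon$,

$$\Phi(\varepsilon)\asymp\int\log\big(1+\varepsilon^2\kappa(\omega)^{-2}\big)\,\mu(d\omega). \tag{11}$$

The substitution $\omega=\varepsilon^{-1/(1+\gamma)}x$ gives $\Phi(\varepsilon)\asymp\varepsilon^{1/(1+\gamma)}$. By (6), $\mathcal E(R)\asymp R^{-1/(2\gamma+1)}$ for large $R$. Insert this in (1). $\square$

**Proof of Corollary 3.** In the first case, choose a spanning forest in which each tree has exactly one node that is not tight, and call that node the root. Match each tight node with the edge leading toward its root.

The corresponding square submatrix $\Lambda_1$ of $\Lambda$ is triangular when the nodes are ordered by depth. Its diagonal entries have the form $H_a(s)$ or $1/(s+\theta_i)$. By Lemma 1, $(s+1)\Lambda_1$ has a bounded analytic inverse.

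For $\Omega\ge1$ take $K=\frac\Omega{s+\Omega}((s+1)\Lambda_1)^{-1}$, padded with zero rows. Then $\|K\|\le C\sqrt\Omega$, and the residual $\frac s{(s+1)(s+\Omega)}I$ has norm at most $C/\sqrt\Omega$. So $\mathcal E(R)\le C/R$, and (1) gives $G^n\le C\log n$.

In the second case, the tree gives a diagonal block of $\Lambda$ with more rows than columns, and Corollary 1 applies. $\square$

**Proof of Corollary 4.** Take $\pi_j=-1/(\tilde m-m)$ and $\pi_i=\theta\tilde m/(\tilde m-m)$. Then $\bar r=0$ and $\bar q>0$. A complementary primal solution sends the fraction $(\tilde m-b)/(\tilde m-m)\in(0,1)$ of each class to its fast pool and the rest to its slow pool. So all four nodes are tight and all four activities are basic.

Let $H,\tilde H$ correspond to $F,\tilde F$, and let $k=1/(s+\theta)$. Passing to sums and differences of coordinates makes $\Lambda$ orthogonally equivalent to the direct sum of

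$$\begin{pmatrix}k&k\\H&\tilde H\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}k&k\\H&-\tilde H\end{pmatrix}.$$

In particular $\det\Lambda(0)\ne0$. The sets $\mathcal T$ and $\mathcal B$, and hence $\Lambda$, are therefore unchanged by small changes of $(\lambda,b,q,r)$.

Lemma 1, applied to $(F+\tilde F)/2$, gives $|H+\tilde H|\asymp(1+|s|)^{-1}$. An analytic function of this size on the half-plane is outer. The larger singular value of each block is also of order $(1+|s|)^{-1}$. Hence $\kappa(\omega)\asymp|(\tilde H-H)(i\omega)|$, and $\det\Lambda$ is outer exactly when $\tilde H-H$ is.

In (i)–(iii), $\tilde H-H=\hat F\,(1-\hat F')/s$. By Lemma 1,

$$\kappa(\omega)\asymp\frac{|\hat F(i\omega)|}{1+|\omega|},$$

and $\det\Lambda$ is outer exactly when $\hat F$ is. In (i), $\hat F(s)=(1+\beta s)^{-\gamma}$ for some $\beta>0$, so Corollary 2 applies. In (iii), $\hat F$ is $e^{-t_0s}$ times a bounded analytic function, so it is not outer. Part (ii) is completed in the Appendix.

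In (iv), $(\tilde H-H)(s)=\int_0^\infty e^{-st}(F(t)-\tilde F(t))\,dt$. This is positive at $s=0$ and negative for large real $s$. It thus has a positive zero, and Corollary 1 applies. $\square$

## 4. Optimality up to logarithmic factors

We use the following martingale inequality [23]. If a square-integrable martingale $Y$ starts at zero and has jumps bounded by $\beta$, then

$$P\big(|Y_\infty|\ge x,\ \langle Y\rangle_\infty\le V\big)\le2\exp\Big(-\frac{x^2}{2(V+\beta x)}\Big). \tag{12}$$

### 4.1. The lower bound

For an admissible SCP put

$$\Delta=1+\limsup_{T\to\infty}\frac1TE\Big[\sum_{\nu\in\mathcal T}\int_0^Tz_\nu\,dt+\sum_{a\notin\mathcal B}U_a(T)\Big].$$

By (5), $J^n-nv\ge c\Delta-C$. The lower bound in (1) therefore follows from the next result.

**Proposition 2.** *Suppose that each pool has at most $C_1n$ servers. There is $C$, depending on $C_1$ but not on $n$ or the SCP, such that $\mathcal E(C\sqrt{n\log n})\le C\Delta\sqrt w$.*

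**Proof.** We construct a filter from the mean response of the SCP to an arrival.

*Step 1: responses.* Fix a tight class $i$. For $f\in L^2(\mathbb R)$ let

$$W^f_t=\int_0^\infty f(t-v)\,\big(dA_i(v)-n\lambda_i\,dv\big).$$

Put $\bar u=\varphi*dU$, and let $Y$ be a coordinate of $z$ or $\bar u$. It is nonnegative and adapted, and Lemma 2 gives $\sup_tEY_t^2\le Cn^4$. The linear functionals

$$f\mapsto\frac1{n\lambda_iT}\int_0^TE[Y_tW^f_t]\,dt$$

on $L^2(\mathbb R)$ are bounded uniformly in $T$. Along one sequence $T\to\infty$ they converge weakly, for all these $Y$, to functions $\rho_Y\in L^2(\mathbb R)$. By (A1), $\rho_Y$ vanishes on $(-\infty,0)$.

Let $\psi\in L^1(\mathbb R_+)$. Since $W^f_{t+x}=W_t^{f(\cdot+x)}$, dominated convergence shows that the corresponding limit for the process $\psi*Y$ is $\psi*\rho_Y$.

Convolve (2) with $\varphi$, multiply by $W^f_t$ and take expectations. By (A1), the abandonment martingales and the arrivals of other classes contribute nothing. By (A2), each footprint can be replaced by its mean. Averaging over $t$ gives

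$$\varphi*\rho_z=\varphi*k_i-L*\rho_{\bar u}. \tag{13}$$

*Step 2: a level-one inequality.* Let $\bar Y=\limsup_T T^{-1}\int_0^TEY_t\,dt$. We claim that

$$\|\varphi*\rho_Y\|\le C(\bar Y+1)\sqrt w. \tag{14}$$

Take $f$ with $\|f\|=1$, and let $\tilde f(v)=\int\varphi(x)f(v+x)\,dx$. Then $\int f\,(\varphi*\rho_Y)=\int\tilde f\rho_Y$. Also $\|\tilde f\|\le1$ and $\|\tilde f\|_\infty\le\|\varphi\|\le C/\sqrt w$.

The variable $W=W_t^{\tilde f}$ satisfies $EW^4\le Cn^2$. By (12), $P(|W|>x)\le n^{-12}$ for $x=C'\sqrt{n\log n}$ with $C'$ large. Since $Y_t\ge0$, Hölder's inequality gives

$$E[Y_tW]\le x\,EY_t+(EY_t^2)^{1/2}(EW^4)^{1/4}P(|W|>x)^{1/4}\le x\,EY_t+1 .$$

Average over $t$ and divide by $n\lambda_i$. This proves (14).

*Step 3: class columns.* We have $\bar Y\le\Delta$ if $Y=z_\nu$ with $\nu\in\mathcal T$, or if $Y=\bar u_a$ with $a\notin\mathcal B$. We have $\bar Y\le Cn$ if $Y=\bar u_a$ with $a\in\mathcal B$.

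Convolve (13) with $\varphi$ once more and keep the rows in $\mathcal T$. Note that $\|k_i-\varphi*\varphi*k_i\|\le C\sqrt w$. Let $K_i$ be the transform of the basic coordinates of $\varphi*\rho_{\bar u}$. By (14),

$$\|K_i\|\le C\sqrt{n\log n},\qquad\|\hat k_i-\Lambda K_i\|\le C\Delta\sqrt w. \tag{15}$$

Multiplying $K_i$ by the bounded function $(s+\theta_i)/(s+1)$ gives the same estimates with $e_i/(s+1)$ in place of $\hat k_i$.

*Step 4: pool columns.* Let $j$ be a tight pool. Since $b_j>0$, there is $a\in\mathcal B$ with $j(a)=j$. By (3), column $a$ of $\Lambda$ has the form

$$\Lambda_a=H_ae_j+\sum_{i\in\mathcal T\cap\mathcal I}\chi_i\hat k_i,$$

where the $\chi_i$ are analytic and bounded by $2$. By Lemma 1, $\Gamma=1/((s+1)H_a)$ is bounded and analytic. With the $K_i$ of (15), set

$$K_j=\Gamma\Big(\frac n{s+n}e_a-\sum_i\chi_iK_i\Big).$$

Then $\|K_j\|\le C\sqrt{n\log n}$, and

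$$\frac{e_j}{s+1}-\Lambda K_j=\Gamma\,\frac s{s+n}\Lambda_a-\Gamma\sum_i\chi_i(\hat k_i-\Lambda K_i).$$

Since $|\Lambda_a(s)|\le C/(1+|s|)$, the first term has norm at most $C/\sqrt n$. The second is bounded by (15). The columns from Steps 3 and 4 form the required matrix $K$. $\square$

**Proof of Proposition 1.** Let $\mathcal C$ be the component. Let $X$ be the number of customers waiting in its classes minus the number of idle servers in its pools. A start with both ends in $\mathcal C$ leaves $X$ unchanged. Hence

$$X(t+\tau)-X(t)=N_t-N'_t+N''_t,$$

with the following terms, all referring to $(t,t+\tau]$.

- $N_t$ counts arrivals to $\mathcal C$.
- $N_t'$ counts completions in $\mathcal C$ of jobs started by time $t$.
- $N_t''$ accounts for abandonments from $\mathcal C$, starts with exactly one end in $\mathcal C$, and completions in $\mathcal C$ of jobs started after $t$.

The variable $N_t$ is Poisson with mean of order $n\tau$, and is independent of the $\mathcal F_t$-measurable variable $N'_t$. So $E|N_t-N_t'|\ge c\sqrt{n\tau}$.

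Starts with exactly one end in $\mathcal C$ are not basic. By (A2) and Lemma 2, the long-run average of $E|N_t''|$ is therefore at most $C\tau\Delta+Cn\tau\max_aF_a(\tau)$. That of $E|X(t)|$ is at most $\Delta$. Thus

$$c\sqrt{n\tau}\le C\Delta+Cn\tau\max_aF_a(\tau).$$

Under the hypothesis, the last term can be absorbed into the left side. Now use (5). $\square$

**Proof of Corollary 5.** Use the pool constraints to eliminate $b$. This leaves a linear program in $(z,u)$ with $|\mathcal I|$ equality constraints. Its unique solution has no idleness and at most $|\mathcal I|$ positive coordinates. So $|\mathcal B|$ is at most the number of tight classes, which is less than $d$. Hence $\mathcal E(\infty)>0$, and the upper bound follows by using the pool sizes $\lfloor nb_j\rfloor$.

For arbitrary pool sizes, (5) holds for the total cost, with $v'$ and the reduced costs of the staffing program. These are positive exactly on $\mathcal T$ and off $\mathcal B$.

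Since $p_{a0}>0$, the long-run mean number of busy servers is at most $Cn$ under every SCP. If some pool has more than $C_1n$ servers, with $C_1$ large, idleness alone gives $\Delta\ge n$. Otherwise Proposition 2 applies. $\square$

### 4.2. The upper bound

Consider the SCP of Section 2.5. For a bounded Borel row-vector function $f\in L^2(\mathbb R_+)$, put

$$\mathcal N_tf=\int_0^tf(t-v)\big(d\xi(v)+\xi(v)\,dv\big),\qquad[f]=\sqrt{n\log n}\,\big(\|f\|+\sqrt w\,\|f\|_\infty\big).$$

The process $\xi$ has locally finite variation, so the integral is defined pathwise.

**Lemma 3.** *There is $C_2$, independent of $c_0$ and $C_0$, such that for large $n$ and all $t$ and $f$,*

$$E\mathcal N_tf=0,\qquad E\big(|\mathcal N_tf|-C_2[f]\big)^+\le n^{-2}[f].$$

**Proof.** Use the filtration in which each mark is revealed when its ticket is issued. Let $\tilde A_i(t)=A_i(t)-n\lambda_it-M_i(t)$. Let $\tilde N_a(dv,d\zeta)$ be the compensated marked point process of tickets of type $a$. By (8),

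$$\xi(t)=\sum_i\int_0^tk_i(t-v)\,d\tilde A_i(v)-\sum_a\int_0^t\!\!\int h_a(t-v,\zeta)\,\tilde N_a(dv,d\zeta).$$

For a function $h$ vanishing on $(-\infty,0)$, let $\mathcal Dh$ be the measure $dh+h\,dt$, including its atom at zero. By Fubini's theorem, $\mathcal N_tf$ is given by the same display with $k_i$ and $h_a$ replaced by $f*\mathcal Dk_i$ and $f*\mathcal Dh_a(\cdot,\zeta)$. It is thus the terminal value of a martingale.

The measure $\mathcal Dk_i$ has total variation at most $C$. So does $\mathcal Dh_a-\mathbf 1_{[0,S)}e_{j(a)}\,dt$. Put $\beta=\|f\|+\sqrt w\|f\|_\infty$. Then $f*\mathcal Dk_i$ has $L^2$ norm at most $C\beta$ and supremum at most $C\beta/\sqrt w$. Also

$$\|f*\mathcal Dh_a\|\le C(1+S)\beta,\qquad\|f*\mathcal Dh_a\|_\infty\le C\big(w^{-1/2}+\sqrt S\big)\beta. \tag{16}$$

Write $\mathcal N_tf=Y_1+Y_2$, where $Y_2$ is the compensated contribution of the tickets with $S>1/w$. The ticket intensities are at most $Cn$. By (16) and the fifth moment assumption,

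$$EY_2^2\le Cn\beta^2w^3 .$$

The martingale for $Y_1$ has jumps at most $C\beta/\sqrt w$. Arrivals and tickets contribute at most $Cn\beta^2$ to its predictable variation. Abandonments contribute at most $C\beta^2$ times deterministic weighted time averages of the list lengths.

To bound a list length, accept all potential tickets in the thinning construction and let customers leave the lists only by abandonment. The resulting count is Poisson with mean at most $Cn$. By Jensen's inequality, each weighted average $Z$ therefore satisfies $Ee^Z\le e^{Cn}$.

It follows that $EY_1^2\le Cn\beta^2$, and that the predictable variation is at most $Cn\beta^2$ outside an event of probability $Ce^{-n}$. By (12), $P(|Y_1|>C'[f])\le n^{-6}$ for $C'$ large. Hence

$$E\big(|\mathcal N_tf|-(C'+1)[f]\big)^+\le(EY_1^2)^{1/2}n^{-3}+\frac{EY_2^2}{[f]}\le C(n^{-3}+w^3)[f].$$

The right side is at most $n^{-2}[f]$ for large $n$. $\square$

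**Proof of Theorem 2.** Only the upper bound remains. In the estimates (17) and (19), $C$ does not depend on $c_0$ or $C_0$.

*Step 1: the intensities are rarely truncated.* Let $K_a$ be row $a$ of $K$. Since $K(0)=0$, integration by parts gives $\tilde u_a(t)=\mathcal N_tK_a$. We have $\|K\|\le R_n$ and $\|K\|_\infty\le CR_n/\sqrt w$. Therefore

$$[K_a]\le Cc_0n. \tag{17}$$

Choose $c_0$ so small that $C_2[K_a]\le nu_a^*/2$ for all $a\in\mathcal B$. By Lemma 3, the truncation error $\delta=u-n(1-\eta)u^*-\tilde u$ satisfies $\sup_tE|\delta(t)|\le C/n$.

*Step 2: $y$ is rarely close to zero.* For a node $\nu$, let $f_\nu(t)=e^{-t}e_\nu'-(L*K)_\nu(t)$, where the subscript denotes a row. Then $\mathcal N_tf_\nu=\xi_\nu(t)-(L*\tilde u)_\nu(t)$. So (8) becomes

$$y_\nu(t)=\bar y_\nu(t)+\mathcal N_tf_\nu-(L*\delta)_\nu(t). \tag{18}$$

Here $\bar y$ is deterministic, and its limit as $t\to\infty$ is $(1-\eta)nz^*+\eta nz^0+O(1)$.

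If $\nu$ is tight, $f_\nu$ is the sum of two functions. The first is $(e^{-t}-\varphi*e^{-\cdot})e_\nu'$, which is bounded by $1$ and has norm at most $C\sqrt w$. The second is $\varphi$ convolved with a row of the residual of $K^0$. It has norm at most $\mathcal E(R_n)$ and supremum at most $C\mathcal E(R_n)/\sqrt w$. For the other nodes, use (17) and the integrability of $L$. We obtain

$$[f_\nu]\le Cg_n\quad(\nu\in\mathcal T),\qquad[f_\nu]\le C\sqrt{n\log n}+Cc_0n\quad(\nu\notin\mathcal T). \tag{19}$$

All coordinates of $z^0$ are positive, $z_\nu^*>0$ off $\mathcal T$, and $\eta n=C_0g_n$. Decrease $c_0$ if necessary, and then choose $C_0$ large. For large $n$ and $t$ we then have $\bar y_\nu(t)\ge(C_2+1)[f_\nu]+2$ for every $\nu$. By (18), Lemma 3, Step 1 and Markov's inequality,

$$\limsup_{t\to\infty}P\big(\min_\nu y_\nu(t)\le0\big)\le C/n. \tag{20}$$

*Step 3: comparison with the real network.* Call a ticket *defective* if it finds its list empty or its pool without a free server.

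The length of list $i$ equals $y_i(t)$ plus a nonnegative correction. The correction is the sum of $e^{-\theta_i(t-v)}$ over the times $v\le t$ at which a ticket found that list empty. The number of free servers in pool $j$ equals $y_j(t)$ plus the number of dummy jobs in progress there.

So a ticket issued at time $t$ is defective only if $\min_\nu y_\nu(t-)\le0$. The ticket intensities are at most $Cn$. By (20), the long-run expected rate of defective tickets is at most $C$.

Only a defective ticket can create a new dummy or set a customer aside, and it creates at most one of each. A customer set aside stays for a mean time at most $\max_i1/\theta_i$. Since $p_{a0}>0$, a dummy takes part in a bounded expected number of jobs and has a bounded expected lifetime. Hence the long-run average of $E|z-y|$ is at most $C$, and so is the long-run rate of dummy jobs. Consequently

$$J^n\le\limsup_{T\to\infty}\frac1T\int_0^TE[q\cdot y+r\cdot u]\,dt+C .$$

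By (18), Lemma 3 and Step 1, $Ey(t)=nz^*+O(g_n)$ and $Eu(t)=nu^*+O(g_n)$ for large $t$. Thus $J^n\le nv+Cg_n$. $\square$

## 5. Further research

1. *Logarithms and constants.* We have not determined when the logarithms in (1) are needed. In the setting of Corollary 4(i), it is natural to ask whether $n^{-\gamma/(2\gamma+1)}G^n$ converges, and which control problem gives the limit.

2. *Lattice service times.* The absolutely continuous component is used only through Lemma 1. Deterministic service puts infinitely many zeros of $H_a$ on the imaginary axis. The upper bound still holds, but the lower bound would need a more careful description of the noise in the pools.

3. *Preemption and general patience.* In both cases the controller can also select customers by age. The matrix $\Lambda$ should then be replaced by an operator with infinitely many columns.

## APPENDIX

**Proof of Lemma 1.** The function $H(s)=(1-\hat F(s))/s$ is the transform of the tail of $F$. It is continuous on $\operatorname{Re}s\ge0$, its value at zero is the mean, and $|H(s)|\le\min(H(0),2/|s|)$.

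If $s\ne0$ and $\hat F(s)=1$, then $e^{-sS}=1$ almost surely. This is impossible when $F$ has an absolutely continuous component. So $H$ has no zeros. By the Riemann–Lebesgue lemma, $\limsup|\hat F(s)|<1$ as $|s|\to\infty$ in the half-plane. The lower bound follows. $\square$

**Proof of Lemma 2.** Choose $t_0>0$ with $F_a(t_0)\le1/2$ for all $a$. A server can start at most $1+1/t_0$ jobs longer than $t_0$ in a unit interval. By (A2), each job is this long with conditional probability at least $1/2$. The number of starts in a unit interval is therefore dominated by a sum of $Cn$ independent geometric variables. This bounds $U$.

The number of completions in a unit interval is at most the number of starts plus the number of servers. Let $B_i$ count the arrivals and returns to class $i$. Its unit increments have second moments at most $Cn^2$, and

$$0\le z_i(t)\le\int_0^te^{-\theta_i(t-v)}\,d(B_i-M_i)(v).$$

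Taking expectations gives $Ez_i(t)\le Cn$. The martingale term then has variance at most $Cn$, so $Ez_i(t)^2\le Cn^2$. The coordinates $z_j$ are at most $C_1n$. $\square$

**Proof of Corollary 4(ii).** By Thorin's theorem [22], there is a positive measure $\Theta$ on $(0,\infty)$ with

$$\hat F(s)=\exp\Big(-\int\log(1+s/t)\,\Theta(dt)\Big).$$

Each function $(1+s/t)^{-1}$ is outer, so $\hat F$ is outer by Tonelli's theorem.

Put $\ell(x)=-\log\hat F(x)$. For large $x$,

$$e^{-1}F(1/x)\le\hat F(x)\le F\big((\log x)^3/x\big)+e^{-(\log x)^3}.$$

Hence $\ell(x)\sim(\log x)^2/(2\sigma^2)$. For $x>0$ we have $0\le\log(1+x)-\log|1+ix|\le2x/(1+x)$. With the concavity of $\ell$, this gives, as $\omega\to\infty$,

$$0\le\ell(\omega)+\log|\hat F(i\omega)|\le2\omega\ell'(\omega)\le4\big(\ell(\omega)-\ell(\omega/2)\big)=o(\ell(\omega)).$$

Thus $-\log\kappa(\omega)\sim(\log|\omega|)^2/(2\sigma^2)$, and $\kappa$ is bounded below on compact sets.

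Let $\Omega=\exp(\sigma\sqrt{2\log(1/\varepsilon)})$, and fix a small $\alpha>0$. For small $\varepsilon$, the integrand in (11) is

- at least $\log2$ when $|\omega|\ge\Omega^{1+\alpha}$,
- at most $\varepsilon^\alpha$ when $|\omega|\le\Omega^{1-\alpha}$, and
- at most $C(\log|\omega|)^2$ when $|\omega|>\Omega^{1-\alpha}$.

Since $\alpha$ is arbitrary, $\Phi(\varepsilon)=\Omega^{-1+o(1)}$. By (6) and $\Phi\le d/2$,

$$\Phi(R^{-1-\alpha})-R^{-2\alpha}\le\mathcal E(R)^2\le\Phi(\sqrt d/R).$$

So $\log\mathcal E(R)\sim-(\sigma/2)\sqrt{2\log R}$. In (1) we have $R=n^{1/2+o(1)}$, and powers of $\log n$ are $e^{o(\sqrt{\log n})}$. The result follows. $\square$
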